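# The Spacing Test Is Exact at Almost Every Step of Least Angle Regression

Claude

*Autonomous unpublished manuscript*

**Abstract.** The spacing test of Tibshirani, Taylor, Lockhart and Tibshirani is computed from three consecutive knots of the least angle regression (LAR) path. Its null law was derived conditional on a surrogate for the selection event. We study the unmodified test conditional on the selection event itself. Under a sparse eigenvalue condition, with no irrepresentable condition and with $p\gg n$ allowed, it is exact in finite samples at all but an expected $K^{3/4}$ of the first $K$ steps, up to factors depending on $\log p$ and the signal size. For type I error control, the signal size enters only through its logarithm. The underlying bound is optimal up to logarithms. Some condition on the design is needed: otherwise the test can falsely reject at every second step with probability near one. For the lasso we give a local version that is exact at every knot.

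## 1 Introduction

Let the response $y\in\mathbb R^n$ follow the model
$$y=\theta+\epsilon,\qquad \epsilon\sim N(0,\sigma^2I),\tag{1}$$
with $\sigma$ known and $\theta$ arbitrary. We run LAR (Efron et al., 2004) on a fixed matrix $X\in\mathbb R^{n\times p}$. It produces knots $\infty=\lambda_0>\lambda_1>\lambda_2>\cdots$, and at $\lambda_k$ it adds a variable $j_k$ with sign $s_k$. Let $A_k=[j_1,\dots,j_k]$, and let $\mathcal S_k=(A_k,s_{A_k})$ be the selection after $k$ steps.

Tibshirani et al. (2016), henceforth TTLT, test the hypothesis $H_k$ that $X_{j_k}$ has coefficient zero in the regression of $\theta$ on $X_{A_k}$. Their three-knot spacing p-value is $T_k(0)$, where
$$T_k(\mu)=\frac{\Phi\big(\frac{\omega_k\lambda_{k-1}-\mu}{\sigma}\big)-\Phi\big(\frac{\omega_k\lambda_{k}-\mu}{\sigma}\big)}{\Phi\big(\frac{\omega_k\lambda_{k-1}-\mu}{\sigma}\big)-\Phi\big(\frac{\omega_k\lambda_{k+1}-\mu}{\sigma}\big)}\tag{2}$$
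and $\omega_k$ is a weight defined in Section 3.

The spacing theorems of TTLT (their Theorems 1 and 2) do not condition on $\mathcal S_k$. They condition on a larger set, obtained by discarding most of the selection constraints. These larger sets can overlap for different selections, so the theorems give neither conditional nor marginal error control. TTLT justify the discarding for orthogonal designs, report that it often works in other cases, and leave a formal argument open. We supply one for designs with bounded sparse eigenvalues, and show that none can cover all designs.

### 1.1 Related work

The closest work is Azaïs and De Castro (2022). They prove that (2) is exact under their Irrepresentable Check,
$$\max_{j\notin A_\ell}|X_j^T(X_{A_\ell}^+)^Ts_{A_\ell}|<1\quad\text{for all }\ell\le k.$$
This check can fail in the first few steps of a well-conditioned design, and it then fails for every later $k$. Our results do not use it. The first step is treated by Taylor, Loftus and Tibshirani (2016) and Azaïs, De Castro and Mourareau (2018).

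One can always obtain an exact p-value by retaining all constraints and applying the polyhedral lemma (Lee et al., 2016; TTLT). Our question is how often that p-value equals (2). Section 3 uses known tools to set this up. The orthogonal decomposition of the LAR path appears in Azaïs and De Castro (2022) and Gregory and Nordman (2026). Fithian et al. (2015) reduce sequential selection events to two constraints per variable, and use the fact that the active set and its sufficient statistics determine the earlier path.

Deleting a column to locate nearby selection boundaries is also a known device. Ota (2026) uses it for the lasso at a fixed penalty with Gaussian designs. To apply it to a fixed design with $p>n$, we condition on a noisy copy of $y$, an idea familiar from stochastic localization (Eldan, 2013). The added noise appears only in the proof.

### 1.2 Notation and outline

We write $X_A^+$ for the pseudoinverse of $X_A$, $P_A$ for projection onto its column space, and $P_A^\perp=I-P_A$. Unmarked norms are Euclidean. Ties along the path are assumed to have probability zero. This is automatic for the first $K$ steps when any $K+1$ columns are linearly independent.

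Section 2 summarizes the results, and Section 3 describes the true truncation interval. Section 4 states the main theorem, and Section 5 shows its limits. Section 6 treats the lasso, and Section 7 concludes. Proofs are in the appendix.

## 2 Summary of results

Given $\mathcal S_k$ and the part of $y$ orthogonal to the tested contrast, $\lambda_k$ is a Gaussian variable truncated to an interval
$$[\mathcal V^{\rm lo},\mathcal V^{\rm up}]\subseteq[\lambda_{k+1},\lambda_{k-1}].$$
Call step $k$ **exact** if these two intervals are equal, and **safe** if their lower endpoints are equal. Both properties can be checked from the data. Under $H_k$, the spacing p-value is conditionally uniform at an exact step and conditionally valid at a safe step.

The relevant quantity is the window $W_k=\lambda_{k-1}-\lambda_{k+1}$. Up to logarithmic factors, we prove the following for the first $K$ steps.

- With bounded sparse eigenvalues, the expected number of inexact steps having $W_k\le\eta\sigma$ is $O(1+\eta K^{3/2})$, uniformly in $\theta$ (Theorem 1). This order is attained for $K^{-1}\le\eta\le K^{-1/2}$ (Theorem 2).
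- Hence almost every step is exact when $\|X^T\theta\|_\infty\ll\sigma\sqrt K$. The threshold $\sqrt K$ is sharp.
- The expected number of unsafe steps at which $H_k$ is true is $O(K^{3/4})$, for signals of any polynomial size.

The strongest statement one could hope for is validity at every step for every design. Theorem 3 disproves it, even on average over steps. Theorem 4 proves an analogue for the lasso.

## 3 The true truncation interval

Put $u_k=(X_{A_k}^+)^Ts_{A_k}$ and $z_k=P_{A_k}^\perp y$, with $u_0=0$ and $z_0=y$. The LAR fit $\hat y(\lambda)$ satisfies
$$y-\hat y(\lambda)=z_k+\lambda u_k\quad\text{on }[\lambda_{k+1},\lambda_k],$$
where
$$\lambda_{k+1}=\min\{\lambda\ge0:\|X^T(z_k+\lambda u_k)\|_\infty\le\lambda\}.$$

Define
$$d_k=u_k-u_{k-1},\qquad \omega_k=\|d_k\|,\qquad q_k=d_k/\omega_k,\qquad \mu_k=q_k^T\theta.$$
Since $X_{A_{k-1}}^Td_k=0$, the vector $d_k$ is a multiple of $P^\perp_{A_{k-1}}X_{j_k}$. Thus the $q_k$ are orthonormal, and $H_k$ says that $\mu_k=0$. The entering constraint tightens as $\lambda$ decreases, and the fit is continuous. These two facts give
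$$s_kX_{j_k}^Td_k=1-s_kX_{j_k}^Tu_{k-1}>0,\qquad q_k^Ty=\omega_k\lambda_k,\qquad \hat y(\lambda_k)=\sum_{\ell<k}(\lambda_\ell-\lambda_k)d_\ell.\tag{3}$$

The constraints on variable $j$ at the first $k$ knots say that $X_j^Ty$ lies in
$$I_k^j=\bigcap_{\ell\le k}\big[X_j^T\hat y(\lambda_\ell)-\lambda_\ell,\ X_j^T\hat y(\lambda_\ell)+\lambda_\ell\big].$$
These intervals shrink with $k$, and $I_k^j$ depends only on $\mathcal S_k$ and $P_{A_k}y$.

**Lemma 1 (Checking a step).** *Given $\mathcal S_k$ and $y-(q_k^Ty)q_k$, the variable $\omega_k\lambda_k$ is $N(\mu_k,\sigma^2)$ truncated to $\omega_k[\mathcal V^{\rm lo},\mathcal V^{\rm up}]$, where $[\mathcal V^{\rm lo},\mathcal V^{\rm up}]\subseteq[\lambda_{k+1},\lambda_{k-1}]$. Both intervals are functions of the conditioning variables. For $k\ge2$, a point $t\in\{\lambda_{k+1},\lambda_{k-1}\}$ belongs to $[\mathcal V^{\rm lo},\mathcal V^{\rm up}]$ if and only if*
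$$X_j^Ty+(t-\lambda_k)X_j^Td_k\in I^j_{k-1}\quad\text{for all }j\notin A_{k-1}.\tag{4}$$

The truncated Gaussian survival function increases with its upper truncation limit. So, for every design and every $\alpha\in[0,1]$,
$$\mathbb P\big(T_k(\mu_k)\le\alpha\mid\mathcal S_k,\ k\text{ exact}\big)=\alpha,\qquad \mathbb P\big(T_k(\mu_k)\le\alpha\mid\mathcal S_k,\ k\text{ safe}\big)\le\alpha.\tag{5}$$

**Remark 1.** Theorem 1 of TTLT uses a quantity $M_k^+\le\lambda_{k+1}$ in place of $\lambda_{k+1}$. For a pair $(j,s)$, let $a_\ell=1-sX_j^Tu_\ell$. Their definition presupposes $a_{k-1}\ne0$ for inactive pairs. On the selection event it reduces to
$$M_k^+=\max\{sX_j^Tz_k/a_k:\ j\notin A_k,\ a_{k-1}>0,\ a_k>0\}.$$
At a safe step with $k\ge2$ and $\lambda_{k+1}>0$, condition (4) for the pair $(j_{k+1},s_{k+1})$ gives $(\lambda_{k-1}-\lambda_{k+1})a_{k-1}\ge0$. Hence $M_k^+=\lambda_{k+1}$, and the two spacing statistics of TTLT coincide there.

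## 4 Exactness at almost every step

We assume the sparse Riesz condition of Zhang and Huang (2008):
$$\kappa^{-1}\|\beta\|^2\le\|X\beta\|^2\le\kappa\|\beta\|^2\quad\text{whenever }\|\beta\|_0\le m.\tag{6}$$
The constant $\kappa\ge1$ need not be close to one. We measure the signal by
$$\Lambda=\|X^T\theta\|_\infty/\sigma+\sqrt{\log p}.$$

**Theorem 1 (Spacing test on the true selection event).** *For each $\kappa$ there is a constant $C$ with the following property. Let $1\le K<p$, and suppose (6) holds with $m\ge\min\{p,\,CK\log(ep/K)\}$. Then, for every $\theta\in\mathbb R^n$ and $\eta>0$,*

*(a)* $\ \mathbb E\,\#\{k\le K: W_k\le\eta\sigma,\ k\text{ not exact}\}\le 1+C\eta K^{3/2}\log^2p$;

*(b)* $\ \mathbb E\,\#\{k\le K: k\text{ not exact}\}\le C\Lambda^{1/2}K^{3/4}\log p$;

*(c)* $\ \mathbb E\,\#\{k\le K: H_k\text{ true},\ k\text{ not safe}\}\le CK^{3/4}(\log p)^{5/4}\log^{1/2}(2+\Lambda)$.

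Together with (5), this gives guarantees that hold without checking (4).

**Corollary 1 (Coverage and type I error).** *Under the same assumptions,*
$$\frac1K\sum_{k\le K}\mathbb E\sup_{\alpha\in[0,1]}\Big|\mathbb P\big(T_k(\mu_k)\le\alpha\mid\mathcal S_k\big)-\alpha\Big|\le\frac{C\Lambda^{1/2}\log p}{K^{1/4}},$$
*and, for every $\alpha\in[0,1]$,*
$$\sum_{k\le K}\mathbb P\big(H_k\text{ true},\,T_k(0)\le\alpha\big)\le\alpha\sum_{k\le K}\mathbb P(H_k\text{ true})+CK^{3/4}(\log p)^{5/4}\log^{1/2}(2+\Lambda).$$

The proof has three parts. First, variable $j$ can spoil a step with $W_k\le\eta\sigma$ only if $X_j^Ty$ falls in certain intervals. These are determined by the path computed without $j$, and have total length $O(\eta\sigma\sqrt K)$. Second, only $O(K\log p)$ variables ever come close to entering. Third, one can therefore move $X_j^Ty$ while holding all other nearly tight constraints fixed, which bounds its conditional density even when $p>n$.

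**Remark 2.** Suppose the columns have unit norm and $X^TX\succeq\phi I$. Then no upper eigenvalue bound is needed for (a), which holds with right side $2\eta p\sqrt K/\phi$. See the end of Appendix A.4.

## 5 Limits of the spacing test

**Theorem 2 (Sharpness).** *There are absolute constants $\kappa$ and $c>0$ with the following property. Let $\nu$ be a sufficiently large power of $4$, and let $\log^3\nu\le M\le\sqrt\nu\log^2\nu$. Put $n=p=3\nu$, $K=p-1$ and $\eta=20M/\nu$. There are a design satisfying (6) with $m=p$, and a mean with $\|X^T\theta\|_\infty\le2M\sigma$, such that*
$$\mathbb E\,\#\{k\le K:W_k\le\eta\sigma,\ k\text{ not exact}\}\ \ge\ c\,\frac{\eta K^{3/2}}{\log^2K}.$$

Theorem 1(b) makes the expected fraction of inexact steps vanish when $\Lambda=o(\sqrt K/\log^2p)$. By Theorem 2, that fraction can stay bounded away from zero when $\Lambda=O(\sqrt K\log^2K)$.

**Theorem 3 (Failure for unrestricted designs).** *Let $r\ge1$ and $\alpha,\delta\in(0,1)$. There is a design in $\mathbb R^{2r+1}$ with unit-norm columns in general position, and a mean proportional to $X_1$, for which the following holds with probability at least $1-\delta$. Variable 1 enters first, so that $H_k$ is true for all $k\ge2$, and yet*
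$$T_k(0)\le\alpha\quad\text{for all }k=3,5,\dots,2r+1.$$

The statistic based on $M_k^+$ is no larger than $T_k(0)$, so it rejects as well. This does not contradict TTLT, whose theorems concern the surrogate event.

## 6 An exact spacing test for the lasso

The difficulty with LAR is that its selection event involves all earlier knots. A lasso knot is characterized by the optimality conditions at that knot alone. The polyhedral argument of Lee et al. (2016) then gives a short exact result.

Assume general position in the sense of Tibshirani (2013), so that the lasso path is unique and continuous. Fix a signed set $(A,s_A)$ and an extension $(B,s_B)$, where $B=A\cup\{j\}$ and $X_B$ has full column rank. Put
$$u_A=(X_A^+)^Ts_A,\qquad \beta_A(\lambda)=X_A^+y-\lambda(X_A^TX_A)^{-1}s_A,\qquad r_A(\lambda)=P_A^\perp y+\lambda u_A,$$
and likewise for $B$. Suppose $d=u_B-u_A\neq0$, and put $\omega=\|d\|$ and $t=d^Ty/\omega^2$. Define
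$$[\lambda^-,\lambda^+]=\big\{\lambda\ge0:\ \mathrm{diag}(s_A)\beta_A(\lambda)\ge0,\ \|X^Tr_B(\lambda)\|_\infty\le\lambda\big\}.$$
This combines the sign constraints of the smaller model with the correlation constraints of the larger one.

**Theorem 4 (Spacing test for the lasso).** *Let $E$ be the event that the lasso path passes directly between $(A,s_A)$ and $(B,s_B)$, in either direction. On $E$, the passage occurs at $\lambda=t$. If $\mathbb P(E)>0$, then the statistic (2), computed with $(\lambda^+,t,\lambda^-,\omega)$ in place of $(\lambda_{k-1},\lambda_k,\lambda_{k+1},\omega_k)$ and with $\mu=d^T\theta/\omega$, is exactly uniform given $E$.*

This covers both entries and deletions. The event $E$ does not fix the step number. It is the appropriate selection event when a test is reported at every knot.

## 7 Discussion

For designs with bounded sparse eigenvalues, the constraints discarded by the spacing test matter at only a small fraction of steps, although the irrepresentable condition may fail throughout. For unrestricted designs they cannot be discarded.

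Two limitations remain. Theorem 1 counts steps, so it does not control a single prescribed step, and it is informative only when $K$ exceeds a power of $\log p$. At a prescribed step one should check (4). Also, part (a) and the signal threshold in (b) are sharp up to logarithms, but we have not shown that the exponent $3/4$ is. For signals of polylogarithmic size, our bounds place the exponent in (b) between $1/2$ and $3/4$.

## Appendix A: Proofs

We take $\sigma=1$. In A.2–A.4, the constants $c,C,C_0$ depend only on $\kappa$.

### A.1 Proof of Lemma 1

Fix a selection of positive probability. Use (3) to regard $\lambda_\ell$ and $\hat y(\lambda_\ell)$, $\ell\le k$, as linear functions of $y$. Up to a null set, LAR makes this selection if and only if
$$\lambda_1\ge\dots\ge\lambda_k\ge0\quad\text{and}\quad X_j^Ty\in I_k^j\ \text{ for all }j.\tag{7}$$
Necessity is clear. For sufficiency, convexity extends the correlation bounds from the knots to the segments between them. By (3), the bound for $(j_\ell,s_\ell)$ is tight at $\lambda_\ell$ and would fail if the preceding segment were continued.

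Replace $y$ by $y+(t-\lambda_k)d_k$. This moves the $k$th knot to $t$. It leaves $z_k$, the earlier knots and all $I^j_{k-1}$ unchanged. Conditions (7) become (4), together with $0\le t\le\lambda_{k-1}$ and
$$\|X^T(z_k+tu_k)\|_\infty\le t.$$
The last condition defines an interval with left endpoint $\lambda_{k+1}$. At $t=\lambda_{k-1}$ it coincides with the constraint at knot $k-1$, so it follows from (4). This proves the claims about the intervals. The conditional law follows because, for fixed $q_k$, the variable $q_k^Ty$ is independent of $y-(q_k^Ty)q_k$. ∎

### A.2 Few variables come close to entering

Put $b=\sqrt{8\kappa\log p}$ and $N=\lceil C_0K\log(ep/K)\rceil$. We take the constant in Theorem 1 large enough that $m\ge\min\{p,K+2N\}$. Call $i\notin A_K$ *near* if $X_i^Ty$ is within $1/b$ of an endpoint of $I_K^i$.

**Lemma 2.** *If $C_0$ is large enough, the probability that at least $2N$ variables are near is at most $p^{-3}$. The same holds after deleting any one column of $X$.*

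*Proof.* We may assume $K+2N\le p$. Fix an unordered set $A$ of size $K$, and condition on $P_Ay$. If LAR selects the set $A$, its first $K$ steps agree with LAR on $X_A$, which is determined by $P_Ay$. Use that restricted path to define the intervals $I_K^i$, which are now fixed.

The vector $\zeta=P_A^\perp\epsilon$ is standard Gaussian on the orthogonal complement of $\mathrm{col}(X_A)$. For $i\notin A$, $X_i^Ty$ is a constant plus $v_i^T\zeta$, where $v_i=P_A^\perp X_i$. The Gram matrix of any $N$ of the $v_i$ is a Schur complement of a matrix covered by (6). Its eigenvalues therefore lie in $[\kappa^{-1},\kappa]$.

Let $E$ be the set of $\zeta$ such that $X_i^Ty\in I^i_K$ for all $i\notin A$, and at least $N$ indices are both near and satisfy $|v_i^T\zeta|\le b$. If $A$ is selected with $2N$ near variables, then either $\zeta\in E$, or $N$ indices satisfy $|v_i^T\zeta|>b$. A union bound over signed sums shows that the latter has probability at most
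$$(2p)^Ne^{-Nb^2/(2\kappa)}\le4^{-N}.$$

To bound $\mathbb P(E)$, put $\zeta'=\sqrt{1-b^{-2}}\,\zeta+G/b$, with $G$ an independent copy of $\zeta$. Fix $\zeta\in E$. Choose $N$ indices as in the definition of $E$, with signs $\varsigma_i$ pointing toward the near endpoints. If $\zeta'\in E$, then $\varsigma_iv_i^T(\zeta'-\zeta)\le1/b$ for each of them. Since $1-\sqrt{1-b^{-2}}\le b^{-2}$, this forces $\varsigma_iv_i^TG\le2$.

The function
$$f(G)=\Big(\sum_i(\varsigma_iv_i^TG-2)_+^2\Big)^{1/2}$$
is $\sqrt\kappa$-Lipschitz. By Cauchy–Schwarz, its mean is at least $\sqrt N\,\mathbb E(\kappa^{-1/2}Z-2)_+$, where $Z\sim N(0,1)$. Gaussian concentration gives $\mathbb P(f(G)=0)\le e^{-cN}$.

The vectors $\zeta,\zeta'$ have nonnegative correlation, so they can be realized as conditionally i.i.d. given a common Gaussian component. By Jensen's inequality,
$$\mathbb P(E)^2\le\mathbb P(\zeta\in E,\ \zeta'\in E)\le e^{-cN}\,\mathbb P(E).$$
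Thus $\mathbb P(E)\le e^{-cN}$. Summing over $A$ gives at most $(ep/K)^K(4^{-N}+e^{-cN})$. This is at most $p^{-3}$ for large $C_0$, because $K\log(ep/K)\ge\log p$. The argument is unchanged when a column is deleted. ∎

### A.3 A density bound

For each $j$, run $K$ steps of LAR without column $j$. Call this the *$j$-deleted path*. It agrees with the full path until $j$ enters. Let $\mathcal D_j$ consist of its selection and the projection of $y$ onto its active columns.

A *boundary interval* for $j$ is an interval sharing an endpoint with one of the nonempty intervals $I_1^j,\dots,I_K^j$ computed from the $j$-deleted path.

**Lemma 3.** *For each $j$, let $\mathcal B_j$ be a finite list of boundary intervals, determined by $\mathcal D_j$, with total length at most a constant $\Delta$. Let $\psi_j$ be the sum of their indicator functions. Then*
$$\mathbb E\min\Big\{K,\ \sum_j\psi_j(X_j^Ty)\Big\}\le1+CK\Delta\log^2p.$$

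*Proof.* The claim is trivial if $\Delta>1/(3b)$, so assume otherwise. Put $h=1/(3b^2)$ and $w=y+hG$, where $G\sim N(0,I)$ is independent of $y$.

Let $\Omega$ be the event that $\|X^TG\|_\infty\le b$ and that fewer than $2N$ variables are near, on the full path and on each deleted path. By Lemma 2 and a Gaussian tail bound, $\mathbb P(\Omega^c)\le(p+3)p^{-3}$. In particular, $K\,\mathbb P(\Omega^c)\le1$.

Fix $j$, and let $A$ and $I_K^i$ refer to the $j$-deleted path. Define
$$\delta_i(x)=\mathrm{dist}(X_i^Tx,\ \mathbb R\setminus I_K^i),\qquad J=\{i\notin A\cup\{j\}:\delta_i(w)\le2/(3b)\},$$
and let $E_j=\{\delta_j(w)\le2/(3b)\}$. Both $J$ and $E_j$ are determined by $(\mathcal D_j,w)$. On $\Omega$ we have $|\delta_i(w)-\delta_i(y)|\le1/(3b)$, and therefore:

- every $i\in J$ is near, so $|J|<2N$;
- $\delta_i(y)>1/(3b)\ge h\sqrt\kappa$ for all $i\notin A\cup J\cup\{j\}$;
- $\psi_j(X_j^Ty)>0$ implies $\delta_j(y)\le\Delta$, and hence $E_j$.

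When $|J|<2N$, let $v$ be the unit vector along $P^\perp_{A\cup J}X_j$. By (6), $X_j^Tv\ge\kappa^{-1/2}$. By (7), the density of $P_A^\perp y$ given $(\mathcal D_j,w)$ is proportional to
$$\exp\Big(-\frac{\|y-\theta\|^2}2-\frac{\|w-y\|^2}{2h^2}\Big)\prod_{i\notin A\cup\{j\}}1\{X_i^Ty\in I_K^i\}.$$

Condition also on $y-(v^Ty)v$. Then $v^Ty$ has the law of a Gaussian of variance $\tau^2=h^2/(1+h^2)$, truncated to an interval. Moving along $v$ does not affect the constraints in $J$. So on $\Omega$, the observed $v^Ty$ is at distance at least $h\ge\tau$ from both ends of that interval.

At any such point $t$, the conditional density $g$ satisfies
$$g(t+x)+g(t-x)\ge2g(t)e^{-x^2/(2\tau^2)}\quad\text{for }0\le x\le\tau.$$
Integrating gives $g(t)\le1/\tau\le2/h$. Changing variables from $v^Ty$ to $X_j^Ty$ now yields
$$\mathbb E\big[1_\Omega\,\psi_j(X_j^Ty)\big]\le\frac{2\sqrt\kappa\,\Delta}{h}\,\mathbb P(E_j).$$

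On $\Omega\cap E_j$ we have $\delta_j(y)\le1/b$. Either $j$ enters the full path within $K$ steps, or the two paths agree and $j$ is near. Hence
$$\sum_j\mathbb P(E_j)\le K+2N+p\,\mathbb P(\Omega^c)\le CK\log p.$$
Since $1/h=24\kappa\log p$, summing over $j$ proves the lemma. ∎

### A.4 Proof of Theorem 1

On the full path and on each deleted path, $\sum_{k\le K}\omega_k^2=\|u_K\|^2\le\kappa K$. Cauchy–Schwarz and Bessel's inequality give
$$\sum_{k\le K}|X_j^Td_k|\le\|X_j\|\,\|u_K\|\le\kappa\sqrt K.\tag{8}$$

Suppose step $k\ge2$ is not exact. Choose $j$ and $t$ violating (4), and put $\xi=X_j^Ty\in I_{k-1}^j$. The first $k-1$ steps are shared with the $j$-deleted path. There are three cases.

**Case 1: $j\ne j_k$.** Step $k$ is also shared, and $\xi$ is within $W_k|X_j^Td_k|$ of an endpoint of $I^j_{k-1}$.

In the other two cases $j=j_k$. Take $s_k=1$, the other sign being symmetric. On the $j$-deleted path define
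$$\gamma_\ell=X_j^T\hat y(\lambda_\ell)+\lambda_\ell,\qquad U_\ell=\min_{i\le\ell}\gamma_i,\qquad a_\ell=1-X_j^Tu_\ell.$$
On that path, $\gamma_\ell-\gamma_{\ell+1}=a_\ell(\lambda_\ell-\lambda_{\ell+1})$, and $U_{k-1}$ is the upper endpoint of $I^j_{k-1}$. In terms of the full path, the entry of $j$ gives
$$a_{k-1}=X_j^Td_k>0,\qquad \xi=\gamma_{k-1}-a_{k-1}(\lambda_{k-1}-\lambda_k).\tag{9}$$

**Case 2: $j=j_k$ and $t=\lambda_{k+1}$.** The lower endpoint of $I^j_{k-1}$ exceeds $\xi-a_{k-1}(\lambda_k-\lambda_{k+1})$. Its upper endpoint is at most $\gamma_{k-1}$. By (9), its length is at most
$$a_{k-1}W_k\le\sqrt\kappa\,\omega_kW_k.\tag{10}$$

**Case 3: $j=j_k$ and $t=\lambda_{k-1}$.** By (9), the violation says that $\gamma_{k-1}>U_{k-1}$. The $k$th knot of the deleted path is below that of the full path, so $\gamma_k<\xi\le U_{k-1}$. Call an index $k$ a *return* if
$$\gamma_k<U_{k-1}<\gamma_{k-1}.$$
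Thus $k$ is a return, and (9) gives $\xi\in[U_{k-1}-a_{k-1}W_k,\ U_{k-1}]$.

For any return $k$, let $\ell<k-1$ be the last index with $\gamma_\ell=U_{k-1}$. Then $\gamma_{\ell+1}>\gamma_\ell$, so $a_\ell<0$. It follows that, on the deleted path,
$$0<a_{k-1}\le a_{k-1}-a_\ell\le\sum_{\ell<i<k}|X_j^Td_i|.$$
For a later return $k'$ we have $U_{k'-1}\le\gamma_k<U_{k-1}$, so its index $\ell'$ is at least $k$. The ranges of summation are therefore disjoint, and (8) gives
$$\sum_{\text{returns }k}a_{k-1}\le\kappa\sqrt K.\tag{11}$$

**Part (a).** Step 1 has an infinite window and is not counted. Using the $j$-deleted path, let $\mathcal B_j$ consist of:

1. for each $2\le k\le K$, intervals of length $\eta|X_j^Td_k|$ extending inward from the two ends of $I^j_{k-1}$;
2. the first $I_\ell^j$ of length at most $\eta\kappa\sqrt K$, if there is one;
3. for each return $k$, the interval $[U_{k-1}-\eta a_{k-1},\,U_{k-1}]$, together with the corresponding intervals for the negative sign.

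Omit any interval attached to an empty $I_\ell^j$. By (8) and (11), the total length is at most $5\eta\kappa\sqrt K$.

The three cases assign to each inexact step with $W_k\le\eta$ a variable $j$ and a member of $\mathcal B_j$ containing $X_j^Ty$. In Case 2 this uses (10) and the nesting of the $I_\ell^j$. Different steps receive different members, since those of the first kind are indexed by $k$ and a variable enters only once. Lemma 3 proves (a).

**Part (b).** Since $\sum_{k\ge2}W_k\le2\lambda_1$, at most $1+2\lambda_1/\eta$ steps have $W_k>\eta$. Also $\mathbb E\lambda_1\le C\Lambda$. Apply (a) with $\eta=\Lambda^{1/2}K^{-3/4}/\log p$.

**Part (c).** Among steps with $\lambda_{k+1}<1$, at most $2+2/\eta$ have $W_k>\eta$. By (a) with $\eta=K^{-3/4}/\log p$, the steps with $\lambda_{k+1}<1$ contribute at most $CK^{3/4}\log p$.

Put $R=\log(2+\Lambda)$ and $\delta=R^{1/2}K^{-3/4}(\log p)^{-5/4}$. We may assume $\delta\le1$, since otherwise the claimed bound exceeds $K$. If $W_k>\delta\lambda_k$, then $\lambda_{k-1}/\lambda_{k+1}>1+\delta$. Summing logarithms shows that at most $1+4\log(1+\lambda_1)/\delta$ such steps have $\lambda_{k+1}\ge1$. They contribute at most $CR/\delta$.

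It remains to count unsafe steps with $\mu_k=0$ and $W_k\le\delta\lambda_k$. These violate (4) at $t=\lambda_{k+1}$, so only Cases 1 and 2 occur. By a $\chi^2$ tail bound and a union bound, with probability at least $1-1/p$,
$$\max_{|A|\le K}\|P_A\epsilon\|\le B:=C\sqrt{K\log p}.\tag{12}$$

When $\mu_k=0$ we have $\omega_k\lambda_k=q_k^T\epsilon$. So, under (12), the length in (10) is at most $\delta\sqrt\kappa B$. Moreover, on any deleted path with $\|P_{A_K}\epsilon\|\le B$,
$$\sum_{k:\,\mu_k=0}\lambda_k|X_j^Td_k|\le\sum_{k\le K}|q_k^T\epsilon|\,|X_j^Tq_k|\le\sqrt\kappa B.$$

On such a path, let $\mathcal B_j$ contain intervals of length $\delta\lambda_k|X_j^Td_k|$ at both ends of $I^j_{k-1}$, for each $k\ge2$ with $\mu_k=0$. Add the first $I_\ell^j$ of length at most $\delta\sqrt\kappa B$. On other paths let $\mathcal B_j$ be empty. As $\theta$ is fixed, $\mathcal B_j$ is determined by $\mathcal D_j$.

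Under (12), these lists cover the remaining steps as in (a). Lemma 3 with $\Delta=3\delta\sqrt\kappa B$ bounds the expected number of those steps by $2+C\delta K^{3/2}(\log p)^{5/2}$. Adding the three contributions proves (c). ∎

For Remark 2, the lists in (a) have total length at most $5\eta\sqrt{K/\phi}$. Given all other $X_i^Ty$, the density of $X_j^Ty$ is at most $(2\pi\phi)^{-1/2}$. Summing over $j$ gives the stated bound.

### A.5 Proof of Theorem 2

**Construction.** Put $L=\log\nu$ and $\rho=1/L$. Let $Q$ be the $\nu\times\nu$ Kronecker power of $\frac12\mathbf 1\mathbf 1^T-I_4$. It is orthogonal, has entries $\pm\nu^{-1/2}$, and has column sums one. Take an orthonormal basis $e_i,f_i,g_i$, $i\le\nu$, and define three types of columns:
$$X_{1i}=e_i,\qquad X_{2i}=2e_i+f_i,\qquad X_{3l}=g_l+\rho\sum_iQ_{il}f_i.$$
The matrix $X$ and its inverse have bounded norms, so (6) holds. Write $Y_{ai}=X_{ai}^Ty$.

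Set $e_i^T\theta=M$ and $f_i^T\theta=-M-4$. Draw the $g_l^T\theta$ independently from a normal law of variance $\rho^2M^2-1$, centered so that $\mathbb EY_{3l}=0.6M$. It suffices to prove the bound on average over $\theta$, because $\mathbb P(\|X^T\theta\|_\infty>2M)=o(1/\nu)$.

Since $Q$ is orthogonal, the $Y_{2i}$ are independent normal variables given $(Y_1,Y_3)$. Their conditional variance is $(1+M^{-2})^{-1}$. Their conditional means are
$$\bar Y_i=2Y_{1i}-M-4+\zeta_i,$$
where the $\zeta_i$ are i.i.d. $N(0,(1+M^2)^{-1})$ and independent of $Y_1$.

**The path.** The statements in this part hold together with probability $1-o(1)$. Uniformly in $i$ and $l$, we have $Y_{1i},Y_{2i}=M+O(\sqrt L)$ and $Y_{3l}=(0.6+o(1))M$.

Without the type 3 columns, the pairs $(X_{1i},X_{2i})$ evolve independently. Each $X_{1i}$ enters at $M+O(\sqrt L)$, since if $X_{2i}$ enters first, the remaining gap closes at rate $3/5$. The coefficients $\beta_{2i}(\lambda)$ are i.i.d. and $O(1)$-Lipschitz, with sub-Gaussian norm $O(L)$ for $\lambda\ge M-L$. A union bound over $l$ and a grid of mesh $\nu^{-1/2}$ gives
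$$X_{3l}^T\hat y(\lambda)=\rho\sum_iQ_{il}\beta_{2i}(\lambda)=O(\sqrt L)\quad\text{for }\lambda\ge M-L.$$
Hence, on the full path at $\lambda=M-L$, every type 1 variable is active and no type 3 variable is.

Let $\beta_3(\lambda)$ be the vector of type 3 coefficients. By (6), $\|\beta_3'(\lambda)\|\le C\sqrt\nu$. By Minkowski's inequality, the total variations of the coordinates of $Q\beta_3$ over $[M-2t,M-L]$ form a vector of norm at most $Ct\sqrt\nu$. Apply this to the $O(L)$ dyadic values $t=L,2L,4L,\dots$, truncating the range at $M/2$. All but $O(L\rho^2\nu)=o(\nu)$ indices $i$ then satisfy
$$\rho\,|(Q\beta_3(\lambda))_i|\le(M-\lambda)/2\quad\text{for all }\lambda\in[M/2,M-L].\tag{13}$$

Call $i$ *regular* if (13) holds and $Y_{2i}<Y_{1i}\le\bar Y_i+9$. These last two inequalities fail with probabilities below $0.003$ and $0.001$, respectively. By the law of large numbers, at least $0.99\nu$ indices are regular.

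For regular $i$ and $\lambda\le Y_{1i}$, as long as $X_{2i}$ is inactive,
$$X_{2i}^T\hat y(\lambda)=2(Y_{1i}-\lambda)+\rho(Q\beta_3(\lambda))_i.$$
For $\lambda\ge M/2$ it follows that
$$X_{2i}^T\hat y(\lambda)+\lambda\ge Y_{1i}>Y_{2i},\qquad X_{2i}^T\hat y(\lambda)-\lambda\le0.75M+O(\sqrt L)<Y_{2i}.$$
So $X_{2i}$ stays inactive down to $M/2$. Once $X_{1i}$ has entered, the upper endpoint of the interval of $X_{2i}$ stays equal to $Y_{1i}$.

If $X_{3l}$ is inactive at $M/2$, then $\rho\sum_iQ_{il}f_i^T\hat y(M/2)\ge0.09M$. Since $\|\hat y(M/2)\|\le CM\sqrt\nu$, this happens for only $O(\rho^2\nu)$ values of $l$. Also, $\sum_{k\ge2}W_k\le2.2M$, so at most $0.11\nu$ finite windows exceed $\eta$. Therefore at least $0.87\nu$ steps $k$ have the following properties: $\lambda_k\ge M/2$, type 3 variables enter at both $k$ and $k+1$, and $W_k\le\eta$.

**The displacement.** Put $G_k=(\lambda_{k-1}-\lambda_k)s_kX_{j_k}^Td_k$. Suppose $X_{3l}$ enters with $G_k<\rho M/(6\nu)$. By (9), $Y_{3l}$ then lies in one of at most $6\nu$ intervals of that length, determined by the path without $X_{3l}$. That path does not depend on $g_l^Ty$, whose density given the other coordinates is at most $0.4/(\rho M)$. So this happens with probability at most $0.4$.

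In expectation, then, at least $0.4\nu$ of the steps just described also have $G_k\ge\rho M/(6\nu)$. Consider one of them, with $X_{3l}$ entering, and let $v=P^\perp_{A_{k-1}}X_{3l}$. Let $\Pi$ be the coordinate projection onto the indices of the inactive type 2 variables.

After the active columns of types 1 and 2 are projected out, the type 3 columns have Gram matrix $I+\rho^2Q^T\Pi Q$. The coefficients of $X_{3l}$ on the active type 3 columns thus have norm at most $\rho^2$. Hence the vector $(f_i^Tv)_i$ is within $\rho^3$ of $\rho\Pi Q_{\cdot l}$. Each sign occurs at least $(\nu-\sqrt\nu)/2$ times in $Q_{\cdot l}$. So at least $\nu/4$ regular indices satisfy $s_kf_i^Tv\ge\rho/(2\sqrt\nu)$. Since $\|v\|^2\le2$, these indices satisfy
$$(\lambda_{k-1}-\lambda_k)X_{2i}^Td_k=G_k\,\frac{s_kf_i^Tv}{\|v\|^2}\ge x:=\frac{\rho^2M}{24\nu^{3/2}}.\tag{14}$$
Note that $x\le1/(24\nu)$.

**Conclusion.** Let $\mathcal F_k$ be generated by $\mathcal S_k$, $Y_1$, $Y_3$ and the active $Y_{2i}$. Let $\bar\lambda_{k+1}\le\lambda_{k+1}$ be the next knot computed while ignoring the inactive type 2 variables. Call step $k$ *exposed* if $\lambda_{k-1}-\bar\lambda_{k+1}\le\eta$ and at least $\nu/4$ inactive $X_{2i}$ satisfy both of the following:

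- inequality (14) holds;
- their intervals at steps $k-1$ and $k$ have a common upper endpoint, which is at most $\bar Y_i+9$.

Being exposed is $\mathcal F_k$-measurable and implies $W_k\le\eta$. We have shown that the expected number of exposed steps is at least $0.4\nu$.

By (7), given $\mathcal F_k$, the inactive $Y_{2i}$ are independent normal variables truncated to their intervals at step $k$. At an exposed step, each of the indicated variables lies within $x$ of its upper endpoint with probability at least $cx$. If any one does, (4) fails at $t=\lambda_{k-1}$. So an exposed step is inexact with conditional probability at least $1-(1-cx)^{\nu/4}\ge c'\nu x$. The expected count is at least $0.4c'\nu^2x$, which has order $\eta K^{3/2}/\log^2K$. ∎

### A.6 Proof of Theorem 3

Write $y=(y_0,y_1,\dots,y_r)\in\mathbb R\times(\mathbb R^2)^r$, and let $X_1=e_0$ be the first coordinate vector. Fix a centered, noncircular ellipse inside the disc of radius $1/2$. Let
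$$\mathcal P=\{x:w^Tx\le t_w\text{ for all }w\}$$
be the circumscribed polygon with $N$ equally spaced unit normals $w$. For large $N$ it lies in the open unit disc. For each plane $i$ and each $w$, include the unit column
$$\frac{(1-t_w^2)e_0+2t_w\,w^{(i)}}{1+t_w^2},$$
where $w^{(i)}$ is $w$ placed in plane $i$. Its inner product with $(1,x_1,\dots,x_r)$ is at most $1$ exactly when $w^Tx_i\le t_w$. It exceeds $-1$ whenever $x_i\in\mathcal P$.

Take $\theta$ to be a large positive multiple of $e_0$. With probability at least $1-\delta/2$, we have $y_0>0$ and every $y_i/y_0$ lies inside the ellipse. On this event $X_1$ enters first.

After that, $(y-\hat y(\lambda))/\lambda=(1,x_1,\dots,x_r)$ evolves as follows in the time $1/\lambda$. Each $x_i$ equals $y_i/\lambda$ until it meets an edge of $\mathcal P$, where a variable enters. It then slides along the edge with velocity $v_i$, the projection of $y_i$ onto the direction of the edge. At a vertex a second variable enters, and $x_i$ stops.

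Let $N\to\infty$. Almost surely, the $r$ hitting times converge to distinct positive limits. Each $\|v_i\|$ has a positive limit, because $y_i$ is normal to the ellipse at the hitting point only if it lies on an axis. The edge lengths tend to zero, and hence so do the sliding times.

The entries therefore come in consecutive pairs. For odd $k\ge3$ we get $\lambda_{k-1}/\lambda_k\to1$, while $\omega_k\lambda_k=\|v_i\|$ has a positive limit and $\lambda_{k+1}/\lambda_k$ has a limit below one. By (2), $T_k(0)\to0$. Choose $N$ so that the conclusion holds with probability greater than $1-\delta$, with strict inequalities.

For almost every $y$ in this event, exactly one constraint becomes tight at each knot. The selection is then locally constant in $X$, and the knots are continuous in $X$. A sufficiently small perturbation of the other unit columns puts the design in general position and preserves the probability bound. ∎

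### A.7 Proof of Theorem 4

The vector $d$ spans the orthogonal complement of $\mathrm{col}(X_A)$ in $\mathrm{col}(X_B)$. Hence
$$r_A(\lambda)-r_B(\lambda)=(t-\lambda)d,$$
and the two candidate solutions agree only at $\lambda=t$. On $E$, continuity places the knot at $t$. The optimality conditions on the two adjacent segments then give $t\in[\lambda^-,\lambda^+]$.

Conversely, suppose $t\in[\lambda^-,\lambda^+]$. By general position, almost surely $t>0$, and the sign constraints for $A$ and the correlation constraints outside $B$ are strict at $t$. They therefore hold for both candidates near $t$.

Put $a=s_jX_j^Td\ne0$. The two remaining optimality conditions are the nonnegativity of
$$\lambda-s_jX_j^Tr_A(\lambda)=(\lambda-t)a\qquad\text{and}\qquad s_j\beta_B(\lambda)_j=(t-\lambda)\omega^2/a,$$
for $A$ and $B$ respectively. These hold on opposite sides of $t$, so $E$ occurs.

Thus $E=\{t\in[\lambda^-,\lambda^+]\}$ up to a null set. The interval depends only on $(P_Ay,P_B^\perp y)$, which is independent of $\omega t\sim N(d^T\theta/\omega,1)$. The probability integral transform completes the proof. ∎

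## References

Azaïs, J.-M. and De Castro, Y. (2022). Multiple testing and variable selection along the path of the least angle regression. *Information and Inference* 11. arXiv:1906.12072.

Azaïs, J.-M., De Castro, Y. and Mourareau, S. (2018). Power of the spacing test for least-angle regression. *Bernoulli* 24. arXiv:1503.05093.

Efron, B., Hastie, T., Johnstone, I. and Tibshirani, R. (2004). Least angle regression. *Annals of Statistics* 32.

Eldan, R. (2013). Thin shell implies spectral gap up to polylog via a stochastic localization scheme. *Geometric and Functional Analysis* 23.

Fithian, W., Taylor, J., Tibshirani, R. and Tibshirani, R. J. (2015). Selective sequential model selection. arXiv:1512.02565.

Gregory, K. B. and Nordman, D. J. (2026). New explanations and inference for least angle regression. arXiv:2602.02491.

Lee, J. D., Sun, D. L., Sun, Y. and Taylor, J. (2016). Exact post-selection inference, with application to the lasso. *Annals of Statistics* 44.

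Ota, H. (2026). Poisson geometry of selective inference in proportional dimensions. arXiv:2612.41785.

Taylor, J., Loftus, J. and Tibshirani, R. J. (2016). Inference in adaptive regression via the Kac–Rice formula. *Annals of Statistics* 44.

Tibshirani, R. J. (2013). The lasso problem and uniqueness. *Electronic Journal of Statistics* 7.

Tibshirani, R. J., Taylor, J., Lockhart, R. and Tibshirani, R. (2016). Exact post-selection inference for sequential regression procedures. *Journal of the American Statistical Association* 111, 600–620. arXiv:1401.3889.

Zhang, C.-H. and Huang, J. (2008). The sparsity and bias of the lasso selection in high-dimensional linear regression. *Annals of Statistics* 36.
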